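# On the Exact Price of Explore-Then-Commit

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two-armed Gaussian bandits with horizon $T$ and gap $\Delta$, Garivier, Kaufmann and Lattimore (2016) determined the leading term of the best possible regret, with and without the obligation to commit. We determine every term that does not vanish in $\Delta\times{}$regret as $T\Delta^2\to\infty$ and $\Delta\to0$. When the gap is unknown, the optimal regret is
$$\frac{2\log(T\Delta^2)-3\log\log(T\Delta^2)+1-\log(64\pi)+o(1)}{\Delta}.$$
An index policy attains this bound at all gaps simultaneously, and no strategy improves on it throughout a short range of gaps. When the gap is known, the optimal regret is $(\frac12\log(2eT\Delta^2)+o(1))/\Delta$. In both cases, and to the same precision, the best explore-then-commit strategy suffers twice the optimal regret for horizon $T/2$. The upper bound for unknown gaps holds for any number of arms.

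## 1 Introduction

An experimenter who compares two products can run a balanced test and then keep the winner, or can go on adapting until the last customer has been served. The first option is easier to deploy, so one would like to know precisely what it costs. The usual answer keeps only the coefficient of $\log T$. As the next term is of order $\log\log T$, this leaves open both how much regret is unavoidable and how confidence levels should be tuned.

We work with $T$ rounds and two arms, whose rewards are $\mathcal N(\mu_1,1)$ and $\mathcal N(\mu_2,1)$. If $\Delta=|\mu_1-\mu_2|$ and $N_a(t)$ counts the pulls of arm $a$ in the first $t$ rounds, the regret of a strategy $\pi$ is
$$R^\pi_\mu(T)=\Delta\,\mathbb E_\mu[N_a(T)],\qquad a\text{ the worse arm}.$$
An *explore-then-commit* (ETC) strategy alternates between the arms until a stopping time and plays a single arm afterwards. Garivier et al. (2016) proved that the best constant in front of $\log(T)/\Delta$ is $4$ for ETC strategies and $2$ for general ones, the latter being the constant of Lai and Robbins (1985). If $\Delta$ is known, these constants become $1$ and $1/2$.

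Later work has refined the upper bounds. Jin et al. (2021) reached the constants $2$ and $1/2$ with four stages. For bounded rewards, Honda and Takemura (2015) and Garivier et al. (2022) obtained a negative term of order $\log\log T$. The sharpest Gaussian bounds we know are due to Ren and Zhang (2024). For two different index policies, they bound $\Delta$ times the regret incurred after the initial pulls by
$$2\log T-3\log\log T+1-\log\pi+o(1)\tag{1}$$
and by
$$2\log(T\Delta^2)-2\log\log(T\Delta^2)+1+o(1).\tag{2}$$
On the other side, Garivier et al. (2019) showed that no more than $O(\log\log T)$ can be saved. We know of no lower bound for the bandit problem that identifies the coefficient of this term, let alone the constant after it.

We give upper and lower bounds that agree in all three terms. The upper bound combines the scaling in $T\Delta^2$ of (2) with the coefficient $-3$ of (1), and has the optimal constant. The lower bounds rest on a reduction of any strategy to a one-sided sequential test. The reduction retains both parts of the regret, namely the cost of exploring the worse arm and the cost of abandoning the better one. The constant term comes from balancing these two costs across different gaps.

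## 2 Notation and Summary of Results

The horizon is known to the strategy, which may be randomised. Let $\hat\mu_{a,n}$ be the mean of the first $n$ rewards of arm $a$. As in Garivier et al. (2016), an ETC strategy is given by an even stopping time $\tau$ and the arm chosen at that time. Write
$$\bar R^\pi(\Delta)=\sup\{R_\mu^\pi(T):|\mu_1-\mu_2|=\Delta\}.$$
The letter $C$ denotes absolute constants that may change from line to line. Unless specified otherwise, $L=\log(T\Delta^2)$. **All statements assume that $L$ exceeds an absolute constant.** Define
$$\Gamma(x)=\tfrac12\log(2ex),\qquad \Psi(x)=2\log x-3\log\log x+1-\log(64\pi).$$
The optimal values of $\Delta\times{}$regret are as follows.

| | All strategies | ETC strategies |
|---|---|---|
| Unknown gap | $\Psi(T\Delta^2)=2L-3\log L+1-\log(64\pi)$ | $2\Psi(T\Delta^2/2)=4L-6\log L+2-2\log(256\pi)+o(1)$ |
| Known gap | $\Gamma(T\Delta^2)=\frac12(L+1+\log2)$ | $2\Gamma(T\Delta^2/2)=L+1$ |

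A strategy can always be tuned to one particular gap, so a lower bound for unknown gaps must involve several. Given $\Delta_0>0$, put $L=\log(T\Delta_0^2)$, choose $\ell$ with $\log^3L\le\ell\le\sqrt L$, and set
$$\mathcal W=[\Delta_0e^{-2\ell},\Delta_0],\qquad \langle f\rangle=\frac1\ell\int_{\Delta_0e^{-\ell}}^{\Delta_0}f(\Delta)\frac{d\Delta}{\Delta},\qquad r=L^{-1/4}+\frac{\log^2L}{\ell}.$$
Note that $r\to0$ as $L\to\infty$. Theorems 1–7 below give finite-horizon bounds, and together they imply the following.

**Main result.** *Let $\kappa=1$ if $\pi$ ranges over all strategies and $\kappa=2$ if it ranges over ETC strategies. As $T\Delta_0^2\to\infty$ and $\Delta_0\to0$,*
$$\inf_\pi\Delta_0\bar R^\pi(\Delta_0)-\kappa\Gamma(T\Delta_0^2/\kappa)\to0,\qquad \inf_\pi\sup_{\Delta\in\mathcal W}\big\{\Delta\bar R^\pi(\Delta)-\kappa\Psi(T\Delta^2/\kappa)\big\}\to0.$$
*The second limit is attained by a strategy that depends only on $T$.*

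Section 3 treats ETC strategies and Section 4 treats general ones. All lower bounds are proved together in Appendix A, and the upper bounds in Appendices B–D.

## 3 Explore-Then-Commit Strategies

**Known gaps.** The SPRT-ETC strategy of Garivier et al. (2016) stops after $n$ pairs of observations as soon as $n\Delta|\hat\mu_{1,n}-\hat\mu_{2,n}|\ge L$, and commits to the empirically better arm. Their bound has a remainder of order $\sqrt L/\Delta$, which can be removed. This entry of the table is essentially classical (Wald, 1945), and we include it for comparison.

**Theorem 1.** *SPRT-ETC satisfies $\bar R(\Delta)\le(L+1)/\Delta+C(1+\Delta)$. Every ETC strategy satisfies $\Delta\bar R^\pi(\Delta)\ge L+1-C/L$.*

**Unknown gaps.** We begin with what cannot be achieved.

**Theorem 2.** *If an ETC strategy satisfies $\Delta\bar R^\pi(\Delta)\le4\log(T\Delta^2)$ on $\mathcal W$, then*
$$\big\langle\Delta\bar R^\pi(\Delta)-2\Psi(T\Delta^2/2)\big\rangle\ge-Cr.$$
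*Hence for every ETC strategy there is $\Delta\in\mathcal W$ with $\Delta\bar R^\pi(\Delta)\ge2\Psi(T\Delta^2/2)-Cr$.*

Let $W$ be the Lambert function and $\varphi$ the standard normal density. For $t>0$ define
$$u(t)=W\Big(\frac{T^2}{8\pi t^2}\Big),\qquad z(t)=\sqrt{u(t)},\qquad\text{so that}\qquad\frac{\varphi(z(t))}{z(t)}=\frac{2t}T.\tag{3}$$

> **Algorithm 1 (W-ETC).** Pull the arms in pairs. Stop at the first $n$ with $|\hat\mu_{1,n}-\hat\mu_{2,n}|>\sqrt{2u(n)/n}$, and commit to the empirically better arm.

**Theorem 3.** *For every gap, W-ETC satisfies*
$$\bar R(\Delta)\le\frac{2\Psi(T\Delta^2/2)+CL^{-1/3}}\Delta+\Delta.$$

The threshold (3) corresponds to a nominal significance level of about $2n/T$. Levels proportional to the elapsed fraction of the horizon go back to Anscombe (1963). They appear in the asymptotics of continuous-time Bayesian stopping problems in Chernoff and Ray (1965), Chernoff (1967) and Chernoff and Petkau (1981); see also Lai et al. (1983). We therefore claim no novelty for the shape of the boundary. What Theorems 2 and 3 supply is a two-sided frequentist statement in discrete time, uniform in the gap.

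## 4 Fully Sequential Strategies for Known and Unknown Gaps

**Known gaps.** The following bound holds at each gap and needs no efficiency assumption.

**Theorem 4.** *Every strategy satisfies $\Delta\bar R^\pi(\Delta)\ge\Gamma(T\Delta^2)-C/L$.*

To match it we combine the four stages of Jin et al. (2021) with the translation-invariant likelihood ratio of Robbins and Siegmund (1974). This statistic lets the final test use every observation. When the arms have been pulled $N_1$ and $N_2$ times, let
$$h=\frac{N_1N_2}{N_1+N_2},\qquad\lambda=2\Delta h\,(\hat\mu_{1,N_1}-\hat\mu_{2,N_2}).$$

> **Algorithm 2.** Set $n_1=\lceil\sqrt L/\Delta^2\rceil$, $n_2=\lceil L^2/\Delta^2\rceil$, $M=\lceil L^5/\Delta^2\rceil$ and $\gamma=L+\log2$. Run the following stages until the horizon is reached.
> 1. Pull each arm $n_1$ times, and call the empirically better one the leader.
> 2. Pull the leader until it has $M$ observations.
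> 3. Pull the other arm while $|\lambda|<\gamma$ and it has fewer than $n_2$ observations.
> 4. Commit to the empirically better arm.

**Theorem 5.** *Algorithm 2 satisfies*
$$\bar R(\Delta)\le\frac{\Gamma(T\Delta^2)+CL^{-1/2}}{\Delta}+C(1+\Delta).$$

In particular, for each fixed $\Delta$ the optimal regret is $\log(T)/(2\Delta)+O(1)$. The remainders in the bounds of Garivier et al. (2016) and Jin et al. (2021) grow at least as fast as $\sqrt{\log T}$.

**Unknown gaps.** The next theorem extends the Lai–Robbins bound by two terms.

**Theorem 6.** *If a strategy satisfies $\Delta\bar R^\pi(\Delta)\le2\log(T\Delta^2)$ on $\mathcal W$, then*
$$\big\langle\Delta\bar R^\pi(\Delta)-\Psi(T\Delta^2)\big\rangle\ge-Cr.$$
*Hence for every strategy there is $\Delta\in\mathcal W$ with $\Delta\bar R^\pi(\Delta)\ge\Psi(T\Delta^2)-Cr$.*

It is matched by an index policy of the type introduced by Lai (1987), with the exploration function (3). We state the result for $K\ge2$ unit-variance Gaussian arms with gaps $\Delta_a=\max_b\mu_b-\mu_a$.

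> **Algorithm 3 (W-UCB).** Pull each arm once. Afterwards pull an arm maximising $\hat\mu_{a,N_a}+\sqrt{u(N_a)/N_a}$, where $N_a$ is its current number of pulls.

**Theorem 7.** *For every $K$, every $\mu\in\mathbb R^K$ and every suboptimal arm $a$, with $L=\log(T\Delta_a^2)$, W-UCB satisfies*
$$\mathbb E_\mu[N_a(T)]\le1+\frac{\Psi(T\Delta_a^2)+CL^{-1/3}}{\Delta_a^2}.$$

This improves on (2) by $\log L+\log(64\pi)+o(1)$ at every gap. At a fixed gap it improves on (1) by $4\log(2\sqrt2/\Delta)+o(1)$, so (1) retains a smaller constant term only when $\Delta>2\sqrt2$. If $\Delta$ is polynomially small in $T$, the improvement over (1) is in the leading term.

For two arms, combining Theorems 3 and 7 with the trivial bound $T\Delta$ shows that W-ETC and W-UCB also have regret at most $C\sqrt T+\Delta$ on every instance.

## 5 Conclusion: Beyond Small Gaps and Two Arms

The factor of two between ETC and general strategies persists in the $\log\log$ term, and it persists in the constant term once the horizon is halved. The reason is that both classes solve the same testing problem, with drift $\Delta/\sqrt2$ for the former and $\Delta$ for the latter.

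The results have three limits. First, for unknown gaps the lower bounds concern a range of gaps, and we make no claim at a single fixed gap. Second, the constant term is identified only as $\Delta\to0$, since otherwise the discreteness of time contributes at the same order. Third, Theorem 7 holds for all $K$, but we prove its optimality only for $K=2$. With more arms, several of them share the cost of abandoning the best one, and the optimal constant may depend on all the gaps.

## Notation for the Proofs

The successive rewards of arm $a$ are $X_{a,1},X_{a,2},\dots$. We write $S_n$ for a standard Gaussian random walk, viewed as a Brownian motion $V_t$ at integer times. Throughout, $\delta=L^{-1/3}$ and $b(t)=\sqrt t\,z(t)$. In the upper bounds arm 1 is optimal.

We use Wald's identities $\mathbb ES_\rho=0$ and $\mathbb ES_\rho^2=\mathbb E\rho$ for bounded stopping times $\rho$. We also use the maximal inequalities
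$$\mathbb P\Big(\max_{s\le t}V_s\ge y\Big)\le e^{-y^2/(2t)},\qquad\mathbb P(\exists s\ge t:V_s\ge xs)\le e^{-x^2t/2}\qquad(x,y>0).\tag{4}$$

Overshoots are controlled as follows. Let $X\sim\mathcal N(\nu,v)$ with $\nu\ge0$, and let $y\ge0$. By log-concavity, $X-y$ given $X>y$ is stochastically smaller than $X$ given $X>0$. Since $\mathbb P(X>0)\ge1/2$,
$$\mathbb E[(X-y)^2\mid X>y]\le2(\nu^2+v).\tag{5}$$

## A Proof of the Lower Bounds (Theorems 1, 2, 4 and 6)

Set $\kappa=1$ for general strategies and $\kappa=2$ for ETC strategies. In the known-gap case take $\Delta_0=\Delta$, so that $L=\log(T\Delta_0^2)$ in all cases.

The first pull is independent of $\mu$, so $\Delta\bar R^\pi(\Delta)\ge\Delta^2/2$. If $T<L^2$, this exceeds $4L$ at every gap under consideration and there is nothing to prove. We therefore assume $T\ge L^2$ and put
$$m=\lfloor T/L\rfloor\ge\frac T{2L},\qquad\omega=1-\frac2L,\qquad L_\theta=\log(T\theta^2).$$

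### A.1 Reduction to a one-sided test

Under $\mathbb P_\theta$, $\theta\in\mathbb R$, let $Y_n=S_n+n\theta$. Let $U$ be an auxiliary variable, independent of the walk, whose law does not depend on $\theta$. Let $\mathcal F_n$ be generated by $U,Y_1,\dots,Y_n$. For a stopping time $\sigma$ and $\theta>0$, define the sampling and error costs
$$A(\theta)=\theta^2\,\mathbb E_\theta[\sigma\wedge m],\qquad B(\theta)=T\theta^2\,\mathbb P_{-\theta}(\sigma<m).$$

**Lemma 1.** *For every strategy in the class there is a single stopping time $\sigma$ such that, for all $0<\Delta\le\Delta_0$ and $\theta=\Delta/\sqrt\kappa$,*
$$\Delta\bar R^\pi(\Delta)/\kappa\ge A(\theta)+\omega B(\theta)-1/L.$$

*Proof.* Let $a$ be a uniformly random arm and $a'$ the other one.

*General strategies.* Draw $x$ uniformly from $[0,x_0]$, where $x_0=LT\Delta_0^3$. Give arm $a'$ mean $x$ and arm $a$ mean $x-\theta$, and set $Y_n=\sum_{i\le n}(x-X_{a,i})$. Let $U$ consist of $a$, $x$, all rewards of $a'$ and the strategy's randomisation.

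Whether the strategy ever requests the $(n+1)$-th reward of arm $a$ is determined by $\mathcal F_n$. Hence $\sigma=N_a(T)$ is a stopping time. If $N_{a'}(T)<m$ then $N_a(T)>T-m$, so
$$N_a(T)\ge\sigma\wedge m+(T-2m)\mathbf 1\{N_{a'}(T)<m\}.$$
For $\theta>0$, both $\mathbb P_\theta(N_{a'}(T)<m)$ and $\mathbb P_{-\theta}(\sigma<m)$ are the probability that the better arm is pulled fewer than $m$ times, with random labels and gap $\theta$. The worse mean is uniform on $[-\theta,x_0-\theta]$ in the first case and on $[0,x_0]$ in the second. The two probabilities thus differ by at most $\theta/x_0$. Take expectations in the display, multiply by $\theta^2$, and use $T\theta^3/x_0\le1/L$.

*ETC strategies.* Give $a'$ mean $\theta/\sqrt2$ and $a$ mean $-\theta/\sqrt2$, and set $Y_n=\sum_{i\le n}(X_{a',i}-X_{a,i})/\sqrt2$. Let $U$ consist of $a$, the sums $X_{a,i}+X_{a',i}$ and the randomisation. Let $\sigma=\tau/2$ if the strategy commits to $a'$, and $\sigma=\infty$ otherwise. Then
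$$N_a(T)\ge\sigma\wedge m+(T-2m)\mathbf 1\{\tau/2<m,\text{ commitment to }a\}.$$
By symmetry of the labels, the last event has $\mathbb P_\theta$-probability $\mathbb P_{-\theta}(\sigma<m)$. Take expectations and multiply by $\Delta^2/2=\theta^2$. ∎

The next lemma is the usual change of measure, in the form of Garivier et al. (2019).

**Lemma 2.** *If $0<\varepsilon\le\theta$, $L_\theta\ge L/2$ and $A(\theta)\le3L$, then*
$$\tfrac12(1+\varepsilon/\theta)^2A(\theta)\ge\log\big(T\varepsilon^2/B(\varepsilon)\big)-1/L.$$

*Proof.* The left side is the relative entropy of $\mathbb P_\theta$ with respect to $\mathbb P_{-\varepsilon}$ on $\mathcal F_{\sigma\wedge m}$, and it is at most $6L$. Let $p=\mathbb P_\theta(\sigma<m)$ and $q=\mathbb P_{-\varepsilon}(\sigma<m)=B(\varepsilon)/(T\varepsilon^2)$. By data processing, the left side is at least $p\log(1/q)-\mathrm{Ent}(p)$, where $\mathrm{Ent}$ is the binary entropy.

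Markov's inequality gives $1-p\le A(\theta)/(m\theta^2)\le6L^2e^{-L/2}$. It follows that $\log(1/q)\le CL$, and then that $(1-p)\log(1/q)+\mathrm{Ent}(p)\le1/L$. ∎

### A.2 Known gaps

We may assume $\Delta\bar R^\pi(\Delta)\le\kappa L$, so that $A(\theta)\le3L$. Lemma 2 with $\varepsilon=\theta$ gives
$$A(\theta)+\omega B(\theta)\ge\frac{L_\theta}2+\min_{y>0}\Big(\omega y-\frac{\log y}2\Big)-\frac1{2L}\ge\Gamma(T\theta^2)-\frac CL.$$
With Lemma 1, this proves Theorem 4 and the lower bound in Theorem 1.

### A.3 Unknown gaps

Integrating over the drift is in the spirit of Pollak's (1978) analysis of one-sided tests. Here the error cost must be integrated too, because early stopping at drift $\theta$ is paid for at drifts of order $-\theta/L$.

Let $\theta_0=\Delta_0/\sqrt\kappa$ and consider the nested intervals
$$J=[\theta_0e^{-\ell},\theta_0]\ \subset\ J'=[\theta_0e^{-\ell}L^{-2},\theta_0]\ \subset\ I=[\theta_0e^{-2\ell},\theta_0].$$
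Note that $\theta/L\in I$ for $\theta\in J'$. On $I$ we have $L-5\sqrt L\le L_\theta\le L$. By Lemma 1, the hypothesis of Theorem 2 or 6 gives
$$A(\theta)+\omega B(\theta)\le2L_\theta+2\quad\text{on }I,\tag{6}$$
and in particular $A,B\le3L$ there. By Lemma 1 again, it suffices to prove
$$\frac1\ell\int_J\big(A(\theta)+\omega B(\theta)-\Psi(T\theta^2)\big)\frac{d\theta}\theta\ge-Cr.\tag{7}$$
The last sentence of each theorem then follows, since a gap at which the hypothesis fails already satisfies the claimed inequality.

**Step 1: the error cost is small.** For $\theta\in J'$, Lemma 2 with $\varepsilon=\theta/L$ gives $A(\theta)\ge2L_\theta-C\log L$. By (6),
$$B(\theta)\le C\log L\quad\text{on }J'.\tag{8}$$

**Step 2: early stopping is rare.** Fix $\theta\in J$. Put $\varepsilon=\theta/L$ and $n_\pm=2(1\pm\delta)L/\theta^2$, and note that $n_+<m$. With $S_n=Y_n-n\theta$, the log-likelihood ratio of $\mathbb P_\theta$ to $\mathbb P_{-\varepsilon}$ at time $n$ is
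$$(\theta+\varepsilon)S_n+(\theta+\varepsilon)^2n/2.$$
If $n\le n_-$ and $S_n\le\delta L/(4\theta)$, this is at most $L-\delta L/2$. By (4) and a change of measure,
$$\mathbb P_\theta(\sigma<n_-)\le e^{-\delta^2L/64}+e^{L-\delta L/2}\,\mathbb P_{-\varepsilon}(\sigma<m)\le e^{-\delta^2L/64}+3L^3e^{5\sqrt L-\delta L/2}.$$
Together with the second inequality in (4), this shows that the event
$$\mathcal E=\{\sigma\ge n_-\}\cap\{|S_n|\le\delta\theta n/4\text{ for all }n\ge n_-\}$$
satisfies $\mathbb P_\theta(\mathcal E^c)\le L^{-2}$.

**Step 3: a bound on the sampling cost.** Let $\rho=\sigma\wedge m$. On $\mathcal E$, set $Z=Y_\rho/\sqrt\rho$. Wald's first identity gives $A(\theta)=\mathbb E_\theta[\theta^2\rho+2\theta S_\rho]$. By Cauchy–Schwarz and the second identity, the contribution of $\mathcal E^c$ to this expectation is at least $-2\sqrt{A(\theta)}/L$.

On $\mathcal E$ the integrand equals $Z^2-S_\rho^2/\rho$, and by (6)
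$$\mathbb E_\theta[S_\rho^2/\rho;\mathcal E]\le\mathbb E_\theta[\rho]/n_-\le1+C\delta.$$
Therefore
$$A(\theta)\ge\mathbb E_\theta[Z^2;\mathcal E]-1-C\delta.\tag{9}$$

Let $y=\Psi(T\theta^2)-1$, so that $y+2\le2L$. On $\mathcal E\cap\{\rho>n_+\}$ we have
$$Z^2\ge2L(1+\delta)(1-\delta/4)^2\ge y+2.$$
The rest of $\mathcal E$ is contained in the $\mathcal F_\sigma$-measurable event
$$H_\theta=\{n_-\le\sigma\le n_+,\ |\hat\theta/\theta-1|\le\delta\},\qquad\hat\theta=Y_\sigma/\sigma.$$
There we use the elementary inequality $Z^2\ge y+2-2e^{(y-Z^2)/2}$. With $Z^2=\sigma\hat\theta^2$ on $H_\theta$, (9) becomes
$$A(\theta)\ge\Psi(T\theta^2)-C\delta-D(\theta),\qquad D(\theta)=2e^{y/2}\,\mathbb E_\theta\big[e^{-Z^2/2};H_\theta\big].\tag{10}$$
The density of $\mathbb P_\theta$ with respect to $\mathbb P_0$ at time $\sigma$ is $\exp(Z^2/2-\sigma(\theta-\hat\theta)^2/2)$. Substituting the value of $y$ gives
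$$D(\theta)=\frac{T\theta^2}{(2L_\theta)^{3/2}}\,\mathbb E_0\big[\varphi(\sqrt\sigma(\theta-\hat\theta));H_\theta\big].$$

**Step 4: integration over the drift.** On $H_\theta$ we have $\sigma=(1+O(\delta))2L/\theta^2$ and $Y_\sigma=(1+O(\delta))2L/\theta$. Hence
$$\theta(2L_\theta)^{-3/2}\le(1+C\delta)\sqrt\sigma/Y_\sigma^2.$$
Moreover, for every $\theta\in J$,
$$H_\theta\subset H:=\{\sigma<m,\ \ L/\theta_0\le Y_\sigma\le3Le^\ell/\theta_0,\ \ \sigma\le Y_\sigma^2/L\}.$$
Since $\int_{\mathbb R}\sqrt\sigma\,\varphi(\sqrt\sigma(\theta-\hat\theta))\,d\theta=1$, Fubini's theorem yields
$$\int_JD(\theta)\frac{d\theta}\theta\le(1+C\delta)\,T\,\mathbb E_0[Y_\sigma^{-2};H].\tag{11}$$

The same quantity bounds the error cost from below. On $H$, the interval $[\delta/Y_\sigma,1/(\delta Y_\sigma)]$ lies in $J'$, and each $\varepsilon$ in it satisfies $\varepsilon^2\sigma\le1/(\delta^2L)=\delta$. Also $\int_\delta^{1/\delta}ve^{-v}dv\ge1-C\delta$. Thus
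$$\int_{J'}B(\varepsilon)\frac{d\varepsilon}\varepsilon=T\,\mathbb E_0\Big[\int_{J'}\varepsilon e^{-\varepsilon Y_\sigma-\varepsilon^2\sigma/2}d\varepsilon\,;\,\sigma<m\Big]\ge(1-C\delta)\,T\,\mathbb E_0[Y_\sigma^{-2};H].\tag{12}$$

The set $J'\setminus J$ has logarithmic length $2\log L$. Combining (11), (12) and (8),
$$\int_JD\,\frac{d\theta}\theta\le(1+C\delta)\int_{J'}B\,\frac{d\theta}\theta\le\omega\int_JB\,\frac{d\theta}\theta+C\delta\ell\log L+C\log^2L.$$
Integrating (10) over $J$ and dividing by $\ell$ gives (7), because $\delta\log L\le CL^{-1/4}$. ∎

## B Proof of the Upper Bounds for Known Gaps (Theorems 1 and 5)

We run each strategy without regard to the horizon. Then $N_2(T)$ is at most the number of pulls of arm 2 before commitment, plus $T$ if the commitment is wrong.

**Theorem 1.** The walk $\Lambda_n=n\Delta(\hat\mu_{1,n}-\hat\mu_{2,n})$ has $\mathcal N(\Delta^2,2\Delta^2)$ increments. As $e^{-\Lambda_n}$ is a martingale of mean one, $\Lambda_n$ ever reaches $-L$ with probability at most $e^{-L}$. By Wald's identity and (5), its expected time to reach $L$ is at most $(L+C\Delta+C\Delta^2)/\Delta^2$. Adding the two contributions proves the bound.

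**Theorem 5.** Fix $j\in\{1,2\}$ and consider the deterministic sequence of sample sizes that the algorithm follows when $j$ is the leader. It starts at $(n_1,n_1)$. Then arm $j$ has $M$ observations and the other arm has $n=n_1,\dots,n_2$.

The differences of empirical means at an earlier and a later point of this sequence have covariance $1/h'$, where $h'$ is the later value of $h$. Along the sequence, $\lambda$ is therefore a Gaussian process with independent increments, mean $2\Delta^2h$ and variance $4\Delta^2h$. In particular $e^{-\lambda}$ is a martingale of mean one, and
$$\mathbb P(\lambda\le0)\le e^{-\Delta^2h/2}\quad\text{at each point}.\tag{13}$$

*Wrong commitment.* The first value $\lambda_0$ is common to both sequences and determines the leader. By the maximal inequality, the probability that $j$ is the leader and $\lambda$ reaches $-\gamma$ is at most $e^{-\gamma}\mathbb E[e^{-\lambda_0};j\text{ leads}]$. The sum over $j$ is $e^{-\gamma}$.

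Any other wrong commitment requires $\lambda\le0$ at the last point of one of the sequences, where $h\ge n_2/2$. By (13), the total probability of a wrong commitment is at most $e^{-\gamma}+2e^{-L^2/4}$.

*Arm 2 leads.* By (13) this has probability at most $e^{-\sqrt L/4}$, and it costs $M$ pulls before commitment.

*Arm 1 leads.* Let $\lambda_n$ and $h_n=Mn/(M+n)$ be the values at sample sizes $(M,n)$. Let $\sigma$ be the first $n\in[n_1,n_2]$ with $\lambda_n\ge\gamma$, or $n_2$ if there is none. Arm 2 is pulled at most $\sigma$ times before commitment, and optional stopping gives
$$2\Delta^2\,\mathbb Eh_\sigma=\mathbb E\lambda_\sigma\le\gamma+\mathbb E(\lambda_\sigma-\gamma)_+.$$
Since $h_{n+1}-h_n\le1$, (5) bounds the contribution of $\{\sigma>n_1\}$ to the last term by $C(\Delta+\Delta^2)$.

The variable $\lambda_{n_1}$ has mean at most $2\sqrt L+2\Delta^2\le\gamma/2+2\Delta^2$ and variance at most $4\sqrt L+4\Delta^2$. Using $(v-\gamma/2)_+\le v^2/(2\gamma)$, we get $\mathbb E(\lambda_{n_1}-\gamma)_+\le C(L^{-1/2}+\Delta^2)$. Finally,
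$$\sigma-h_\sigma\le n_2^2/M\le2/(L\Delta^2)+2.$$

Collecting the three contributions,
$$\Delta^2\,\mathbb E[N_2(T)]\le\frac\gamma2+e^{L-\gamma}+C(L^{-1/2}+\Delta+\Delta^2),$$
and $\gamma/2+e^{L-\gamma}=\Gamma(T\Delta^2)$. ∎

## C Proof of the Upper Bounds for Unknown Gaps (Theorems 3 and 7)

For $g,x>0$ define
$$\sigma_g=\min\{n\ge1:S_n+gn>b(n)\},\qquad F(g)=\mathbb E\sigma_g-1,$$
$$G(x)=T\,\mathbb P(\exists n\ge1:S_n\ge b(n)+xn).$$
Both $F$ and $G$ are nonincreasing. Lemmas 3 and 4 of Appendix D imply
$$F(\Delta-\Delta/L^2)+G(\Delta-\Delta/L)\le\frac{\Psi(T\Delta^2)+CL^{-1/3}}{\Delta^2}.\tag{14}$$
Indeed, if $\Delta\le L^{-1/3}$, parts (b) of the two lemmas bound the two terms, multiplied by $\Delta^2$, by $\Psi(T\Delta^2)-2+C\delta$ and $2+C/L$. If $\Delta>L^{-1/3}$, parts (a) bound them by $\Psi(T\Delta^2)+C\delta$ and $CL^{-4/3}$.

**Theorem 3.** The walk $Y_n=n(\hat\mu_{1,n}-\hat\mu_{2,n})/\sqrt2$ has unit variance and drift $\theta=\Delta/\sqrt2$, and W-ETC stops when $|Y_n|>b(n)$. It explores for at most $\sigma_\theta$ pairs, and commits wrongly with probability at most $G(\theta)/T$. Its regret is thus at most $\Delta(1+F(\theta)+G(\theta))$. Apply (14) at the gap $\theta$, together with monotonicity.

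**Theorem 7.** Write $\Delta=\Delta_a$. Let
$$\xi=\sup_{k\ge1}\big(\mu_1-\hat\mu_{1,k}-b(k)/k\big)_+$$
be the largest amount by which the index of arm 1 falls below $\mu_1$. Then $\mathbb P(\xi>x)\le G(x)/T$, and $\xi$ is independent of the walk $S_n=\sum_{i\le n}(\mu_a-X_{a,i})$.

If arm $a$ is pulled when it already has $n\ge1$ observations, its index is at least $\mu_1-\xi$. Equivalently, $S_n+(\Delta-\xi)n\le b(n)$. Hence $N_a(T)\le\sigma_{\Delta-\xi}$ whenever $\xi<\Delta$. Splitting the range of $\xi$ at $\Delta/L^2$ and $\Delta-\Delta/L$ gives
$$\mathbb E[N_a(T)]-1\le F(\Delta-\Delta/L^2)+\frac{G(\Delta/L^2)}T\,F(\Delta/L)+G(\Delta-\Delta/L).$$
By Lemmas 3(b) and 4(a), the middle term is at most $CL^7e^{-L}/\Delta^2$. The other two are bounded by (14). ∎

## D Deviation Inequalities

Put $q=1/(1+u)$. Differentiating $u+\log u=2\log(T/t)-\log(8\pi)$ gives $tu'=-2(1-q)$, and then
$$\frac{tb'}b=\frac12-q,\qquad\frac{t^2b''}b=-\frac14-q^2+2q^3.\tag{15}$$
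Thus $u$ is decreasing, and $b$ is increasing and strictly concave as long as $u>1$. Also $b(0+)=0$.

**Lemma 3.** *With $L=\log(Tx^2)$,*

*(a) $x^2G(x)\le48/(x^2L^2)+e^{-L}$;*

*(b) $x^2G(x)\le2+C/L$.*

*Proof.* Let $t_*=4L/x^2$, so that $u\ge L$ on $(0,t_*]$. By (4), crossings after $t_*$ have probability at most $e^{-2L}$ and contribute at most $e^{-L}$ to $x^2G(x)$.

(a) For $n\le t_*$, the Gaussian tail bound and (3) give
$$\mathbb P(S_n\ge b(n)+xn)\le\frac{\varphi(z(n))}{z(n)}e^{-xb(n)}\le\frac{2n}Te^{-x\sqrt{Ln}}.$$
Now use $\sum_{n\ge1}ne^{-v\sqrt n}\le2\int_0^\infty te^{-v\sqrt t}dt=24/v^4$ with $v=x\sqrt L$.

(b) Let $f(t)=b(t)+xt$, and let $\zeta$ be the first positive time at which $V_t\ge f(t)$. By the law of the iterated logarithm, $\zeta>0$ almost surely. We use the tangent bound for concave boundaries (Strassen, 1967; Lerche, 1986), which Lattimore (2018) applied to bandits:
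$$\mathbb P(\zeta\le t_*)\le\int_0^{t_*}\frac{f(t)-tf'(t)}{t^{3/2}}\,\varphi\Big(\frac{f(t)}{\sqrt t}\Big)dt.\tag{16}$$

Here is a short proof. For $0<s<s'\le t_*$, let $\chi$ be the affine function equal to $f$ at $s$ and $s'$. It lies above $f$ on $(0,s]$ and below $f$ on $[s,s']$. So if $\zeta\in(s,s']$, the first passage of $V$ through $\chi$ also occurs in $(s,s']$. That passage time has the Bachelier–Lévy density $\chi(0)t^{-3/2}\varphi(\chi(t)/\sqrt t)$. Sum over a partition of $[s_0,t_*]$, let its mesh tend to zero, and then let $s_0\to0$. This proves (16).

By (15), $f-tf'=(\frac12+q)b$ and $bb'=(\frac12-q)z^2$. Using (3), the integrand in (16) is at most
$$\frac{(\frac12+q)z}t\,\varphi(z)e^{-xb}=\frac{(1+2q)z^2}Te^{-xb}=\frac2T\cdot\frac{1+2q}{1-2q}\,bb'e^{-xb}.$$
Since $q\le1/L$ and $\int_0^\infty ve^{-xv}dv=x^{-2}$, the claim follows. ∎

**Lemma 4.** *With $L=\log(Tg^2)$,*

*(a) $g^2F(g)\le\Psi(Tg^2)+C\delta$;*

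*(b) if $g\le1$, then $g^2F(g)\le\Psi(Tg^2)-2+C(\delta+g)$.*

*Proof.* Let $t_0$ solve $g^2t_0=u(t_0)$, and write $u_0=u(t_0)$. Then $u_0+3\log u_0=2L-\log(8\pi)$, so
$$u_0=\Psi(Tg^2)-1+O(\log(L)/L).\tag{17}$$
Put $s=(1-\delta)t_0$, $s'=(1+\delta)t_0$ and $c=z(s)$. As $-2\le tu'\le0$, we have $u_0\le c^2\le u_0+4\delta$, and $b(n)\le c\sqrt n$ for $n\ge s$. Moreover
$$c-g\sqrt s\ge\delta\sqrt L/4,\qquad g\sqrt{s'}-c\ge\delta\sqrt L/4.\tag{18}$$
Write $Y_n=S_n+gn$.

(a) We sum tail probabilities as in Ren and Zhang (2024). Let $\eta$ be standard normal and $p(t)=\mathbb P(g\sqrt t\le c-\eta)$. This function is decreasing, and $\mathbb P(\sigma_g>n)\le p(n)$ for $n\ge s$. Hence
$$F(g)\le s+\int_s^\infty p(t)\,dt\le s(1-p(s))+\int_0^\infty p(t)\,dt\le se^{-\delta^2L/32}+\frac{c^2+1}{g^2}.$$
Conclude with (17) and $g^2s\le2L$.

(b) Now $t_0\ge L$. Let $k=\lceil s\rceil$ and $k'=\lceil s'\rceil$, and define
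$$\sigma'=\min\{n\ge k:Y_n>c\sqrt n\}\ge\sigma_g,\qquad\rho=\sigma'\wedge k'.$$
With $v_0=g\sqrt{s'}-c$, (18) gives
$$g^2\,\mathbb E(\sigma'-k')_+\le g^2\sum_{n\ge k'}e^{-(g\sqrt n-c)^2/2}\le e^{-v_0^2/2}+\int_{v_0}^\infty2(v+c)e^{-v^2/2}dv\le\frac CL.$$
Wald's identities give
$$g^2\,\mathbb E\rho=\mathbb E[Y_\rho^2/\rho]-\mathbb E[S_\rho^2/\rho],\qquad\mathbb E[S_\rho^2/\rho]\ge\mathbb E[\rho]/k'\ge k/k'\ge1-3\delta.$$

It remains to bound $\mathbb E[Y_\rho^2/\rho]$. By (18), the event
$$\mathcal B=\{Y_{k-1}>c\sqrt{k-1}\}\cup\{Y_{k'}\le c\sqrt{k'}\}$$
has probability at most $2e^{-\delta^2L/32}$. We have $Y_\rho^2/\rho\le2g^2k'+2S_\rho^2/k$, whose second moment is at most $CL^2$ by Doob's inequality. By Cauchy–Schwarz, $\mathcal B$ contributes at most $C/L$.

Outside $\mathcal B$, the walk crosses the boundary at step $\rho$, starting from a point not above it. So $Y_\rho=c\sqrt\rho+Q$ with $Q\ge0$, and (5) gives $\mathbb E[Q^2;\mathcal B^c]\le4$. Since $c/\sqrt k\le2g$ and $1/k\le g^2$,
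$$\mathbb E[Y_\rho^2/\rho;\mathcal B^c]\le c^2+Cg.$$
Altogether $g^2\,\mathbb E\sigma_g\le u_0-1+C(\delta+g)$, and (17) completes the proof. ∎
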